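# The exterior Hartle–Thorne metric in closed form at every order in spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum field of a slowly rotating relativistic star is known in closed form through seventh order in the spin frequency. We solve this exterior problem at all orders. One quadratic recursion for $2\times2$ polynomial matrices generates the Ernst potential of every Hartle–Thorne exterior, and no radial equation has to be integrated. At order $n$, each radial function is a polynomial of degree at most $n/2$ in $\ln(1-2M/r)$, with coefficients rational in $r$. Polylogarithms therefore never appear, and the degree bound is attained at every even order. We also show that the truncation at order $n$ is the expansion of an exact vacuum solution with $n+1$ parameters. Finally, we give a generating function for all mass and mass-current multipole moments and their spin corrections.

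## I. INTRODUCTION

The multipole moments of a rotating neutron star shape its X-ray pulse profiles and the orbits around it. The higher moments are hard to extract from numerical spacetimes, so they are usually computed in the slow-rotation expansion of Hartle and Thorne [1,2]. There, a numerical interior is matched to an analytic exterior at each order in the spin.

The original scheme stopped at second order. Hartle added the third [3], and Yagi *et al.* the fourth [4]. Conde-Ocazionez, Yin, Noronha-Hostler and Yunes [5] reached the seventh by computer algebra, obtaining closed-form exterior solutions and the moments through $M_6$ and $S_7$. A recent sequel [6] solves the interior equations to the same order, which to our knowledge is the highest available. It finds that, for a one-solar-mass star at 716 Hz, checking one-percent accuracy for any moment other than the mass would need still higher orders.

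That method requires a new and larger symbolic integration at each order, and it does not guarantee a closed form. Its sources contain powers of $\ln f$, where $f=1-2M/r$, and already $\int r^{-1}\ln f\,dr$ is a dilogarithm. Exact solutions offer another route. The second-order exterior is a limit of the Quevedo–Mashhoon metric [7,8], but we know of no such correspondence at general order. All-order polynomial structure has recently been found for regular black holes in axisymmetric tides [9]. That setting excludes the decaying, logarithmic modes that make up a stellar exterior.

Here we construct the general exterior at every order. The tools are classical: the linear system of the Ernst equation and its dressing by polynomial matrices [10–12], and the solution of Lax equations by factorization [13]. The idea of driving a flow on a hyperelliptic Jacobian with harmonic functions underlies the theta-function solutions of Refs. [14,15], to which ours are closely related. What is new is an explicit choice of data that produces exactly the Hartle–Thorne exteriors, and the consequences of that choice.

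### A. Executive summary

Let $x>1$ and $|y|\le1$ be prolate spheroidal coordinates with length scale $\sigma$. Choose an angle $\alpha$ and a polynomial $c(s)=\sum_j c_j(is)^j$ with real $c_j$, and define

$$\Delta=s^2-2xys+x^2+y^2-1,\qquad a=(sx-y)\cos\alpha+i(x-sy)\sin\alpha,\qquad b=s^2-1. \tag{1}$$

We average polynomials in $s$ by

$$\langle p\rangle=\frac12\int_{-1}^1\frac{p(s')\,ds'}{\sqrt{\Delta(s')}},\qquad\text{so that}\qquad \langle P_\ell\rangle=Q_\ell(x)P_\ell(y). \tag{2}$$

The second equality is the Neumann expansion in Legendre functions, and it makes the average an algebraic operation. Starting from

$$W_0=\begin{pmatrix}abc&b^2c\\ \Delta\bar c-a^2c&-abc\end{pmatrix}, \tag{3}$$

define polynomial matrices by

$$K_j(s)=\Big\langle\frac{W_j(s)-W_j(s')}{s-s'}\Big\rangle,\qquad W_{j+1}=\frac1{j+1}\sum_{i=0}^{j}\,[K_i,W_{j-i}], \tag{4}$$

where the average is over $s'$. Finally, set

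$$\boxed{\,Z=x\cos\alpha-iy\sin\alpha+\sum_{j\ge0}\frac{\langle (W_j)_{21}\rangle}{j+1}\,.} \tag{5}$$

For $c=0$ this is the Ernst potential of the Kerr metric. For a star of nonrotating mass $M$, the parameters are power series in the spin parameter $\epsilon$:

$$\sigma=M+O(\epsilon^2),\qquad \alpha=O(\epsilon),\qquad c_j=O(\epsilon^{j+2}). \tag{6}$$

Here $\sigma$ is even in $\epsilon$, $\alpha$ is odd, and $c_j$ has the parity of $j$. We prove four results.

1. **General solution.** Equation (5) solves the Ernst equation. After an explicit change of coordinates, it gives every Hartle–Thorne exterior, each for exactly one choice of the series (6). Order $n$ requires only the terms with $j\le n/2-1$, so three terms cover seventh order and four cover ninth.

2. **Closed form.** Every radial function of order $n$ is a polynomial in $r$, $1/r$, $1/(r-2M)$ and $\ln f$, of degree at most $\lfloor n/2\rfloor$ in $\ln f$. In units $M=1$, its coefficients are rational polynomials in the expansion coefficients of (6). The bound is attained at every even order unless the leading quadrupole moment has the Kerr value.

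3. **Exact completion.** Fix $n\ge1$ and $x_0>1$, and truncate (6) at order $n$. For small $\epsilon$, the series (5) converges on $x\ge x_0$. It defines an exact, asymptotically flat vacuum metric with the $n+1$ parameters $\sigma,\alpha,c_0,\dots,c_{n-2}$, which reproduces the Hartle–Thorne exterior through order $n$.

4. **Multipole moments.** Equations (28)–(30) generate all $M_\ell$ and $S_\ell$ at all orders. The parameters can be traded for these moments, order by order.

### B. Organization and conventions

Section II states the problem, Sec. III solves the Ernst equation, and Sec. IV analyzes the solution locally. Section V constructs the Hartle–Thorne metric, Sec. VI extracts the moments, and Sec. VII concludes. Appendix A checks a nonlinear term against Ref. [5], and Appendix B treats the highest logarithms.

We set the gravitational constant and the speed of light to one. A superscript $(n)$ denotes the coefficient of $\epsilon^n$. A bar conjugates coefficients, with $s,x,y$ treated as real. We write

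$$L=Q_0(x)=\tfrac12\ln\frac{x+1}{x-1},\qquad Q_\ell^2=(x^2-1)Q_\ell''.$$

Each $Q_\ell$ equals $P_\ell(x)L$ plus a polynomial with rational coefficients.

## II. SLOW-ROTATION EXPANSION

### A. Hartle–Thorne exteriors

Outside the star, the line element is [1,5]

$$ds^2=-f(1+2h)\,dt^2+\frac1f\Big(1+\frac{2m}{r-2M}\Big)dr^2+r^2(1+2k)\big[d\theta^2+\sin^2\theta\,(d\phi-\omega\,dt)^2\big]. \tag{7}$$

The functions $h,m,k$ are even series in $\epsilon$ that start at $\epsilon^2$. Their order-$n$ coefficients are sums of $P_\ell(\cos\theta)$ with even $\ell\le n$, and $k$ has no $\ell=0$ part. The function $\omega$ is an odd series, whose order-$n$ coefficient is a sum of $P_\ell'(\cos\theta)$ with odd $\ell\le n$. We call (7) a *Hartle–Thorne exterior* if it solves the vacuum equations order by order, and if $h$, $m/r$, $k$ and $\omega$ vanish at infinity.

The order-$n$ equations are the linearized equations about Schwarzschild, with sources built from lower orders. We use one known fact about them (Ref. [1] and Sec. V of Ref. [5]): *for each $\ell$, the decaying homogeneous solutions form a one-dimensional space.* For $\ell=0$ the solution is a shift of the mass. For even $\ell\ge2$ it has $h_\ell\propto Q_\ell^2(r/M-1)$, and for odd $\ell$ it has $\omega_\ell\sim r^{-\ell-2}$.

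### B. Weyl–Papapetrou form

We will first build the metric in the form

$$ds^2=-F(dt-w\,d\phi)^2+\frac{\sigma^2}{F}\Big[e^{2\Gamma}\Big(dx^2+\frac{x^2-1}{1-y^2}\,dy^2\Big)+(x^2-1)(1-y^2)\,d\phi^2\Big]. \tag{8}$$

Put $F+i\psi=(Z-1)/(Z+1)$ and $\mathcal N=|Z|^2-1$. The vacuum equations reduce to the Ernst equation [16,17],

$$\mathcal N\,\nabla^2Z=2\bar Z\,\nabla Z\cdot\nabla Z. \tag{9}$$

Here $\nabla$ is the flat operator in the cylindrical coordinates $z=xy$ and $\rho=[(x^2-1)(1-y^2)]^{1/2}$.

Given a solution, $w$ and $\Gamma$ follow from compatible quadratures. Their $x$ derivatives vanish on the axis, so we integrate in $y$ from $w=\Gamma=0$ at $y=1$:

$$w_y=\sigma(x^2-1)\,\psi_x/F^2, \tag{10}$$

$$\Gamma_y=\frac{(x^2-1)\big[y(x^2-1)E_{xx}-y(1-y^2)E_{yy}+2x(1-y^2)E_{xy}\big]-y}{x^2-y^2}, \tag{11}$$

where $E_{ij}=\mathrm{Re}(Z_i\bar Z_j)/\mathcal N^2$. The Schwarzschild metric has $Z=x=r/\sigma-1$ and $w=\Gamma=0$.

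## III. SOLUTION OF THE ERNST EQUATION

In this section $\alpha$ is arbitrary, and we work order by order in $c$. The matrix $W_j$ is homogeneous of degree $j+1$ in $c$.

### A. Factorization

Define the series $\lambda(s)=\langle (s-s')^{-1}\rangle=\sum_{j\ge0}\langle s'^j\rangle s^{-j-1}$. For any polynomial $p$,

$$\lambda p=\Big\langle\frac{p(s)-p(s')}{s-s'}\Big\rangle+\frac{\langle p\rangle}{s}+O(s^{-2}). \tag{12}$$

Let $W(\tau)=\sum_j\tau^jW_j$ and $K(\tau)=\sum_j\tau^jK_j$. Equation (4) is then the Lax equation $\partial_\tau W=[K,W]$.

Define $\Psi$ by $\partial_\tau\Psi=-\Psi K$ and $\Psi(0)=1$. It is polynomial in $s$ at each order. Differentiation shows that $\Psi W\Psi^{-1}$ is constant in $\tau$, so it equals $W_0$. Hence $\Psi_-=e^{\tau\lambda W_0}\Psi$ obeys $\partial_\tau\Psi_-=\Psi_-(\lambda W-K)$. By (12), at $\tau=1$,

$$e^{\lambda W_0}\Psi=1+\frac1s\sum_{j\ge0}\frac{\langle W_j\rangle}{j+1}+O(s^{-2}). \tag{13}$$

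At $\tau=1$, define the polynomials $B=\Psi_{11}$ and $A=aB+b\Psi_{21}$. Direct multiplication gives

$$\begin{pmatrix}a&b\\1&0\end{pmatrix}W_0=Y\begin{pmatrix}a&b\\1&0\end{pmatrix},\qquad Y=b\begin{pmatrix}0&\Delta\bar c\\ c&0\end{pmatrix}.$$

The first column of (13), together with (5), therefore yields

$$e^{\lambda Y}\begin{pmatrix}A\\B\end{pmatrix}=\begin{pmatrix}Zs+O(1)\\1+O(s^{-1})\end{pmatrix}. \tag{14}$$

Because $b(\pm1)=0$, we also have

$$A(\pm1)=\pm(x\mp y)\,e^{\pm i\alpha}B(\pm1),\qquad \Delta(\pm1)=(x\mp y)^2. \tag{15}$$

### B. Linear system

Let $\eta=z+i\rho$, so that $\Delta=(s-\eta)(s-\bar\eta)$, and let $\mu=\sqrt\Delta=s+O(1)$. Define

$$T=\begin{pmatrix}A&\mu B\\ \mu\bar B&\bar A\end{pmatrix},\qquad \Sigma=b\begin{pmatrix}0&c\\ \bar c&0\end{pmatrix},\qquad \Phi=T\,e^{\mu\lambda\Sigma},\qquad V=\begin{pmatrix}Z&1\\1&\bar Z\end{pmatrix}.$$

Equation (14) and its conjugate state that $\Phi=s[V+O(s^{-1})]$. Thus the polynomial $\det T=\det\Phi$ has leading term $\mathcal Ns^2$. By (15) it vanishes at $s=\pm1$, so

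$$\det T=A\bar A-\Delta B\bar B=\mathcal N\,b. \tag{16}$$

We now differentiate at fixed $s$, assuming $\mathcal N\ne0$ at $c=0$. From $\partial_\eta\mu=-\mu/[2(s-\eta)]$ we obtain

$$\partial_\eta\,\frac{\mu(s)}{(s-s')\,\mu(s')}=\frac{\mu(s)}{s-\eta}\;\partial_\eta\frac1{\mu(s')}.$$

Integrating over $s'$ gives $\partial_\eta(\mu\lambda)=\mu\,\partial_\eta L/(s-\eta)$. Consequently,

$$\mathcal N\,(s-\eta)\,\partial_\eta\Phi\,\Phi^{-1}=\frac{(s-\eta)\,\partial_\eta T\,\mathrm{adj}\,T}{b}+(\partial_\eta L)\;T\,\frac{\mu\Sigma}{b}\,\mathrm{adj}\,T. \tag{17}$$

Let $\mathcal P$ be the ring of matrices whose diagonal entries are polynomials in $s$ and whose off-diagonal entries are $\mu$ times polynomials. Let $\mathcal I\subset\mathcal P$ consist of those whose diagonal vanishes at $s=\eta$. This is an ideal, because $\mu^2$ vanishes there. The matrices $T$ and $\mathrm{adj}\,T$ lie in $\mathcal P$, while $(s-\eta)\partial_\eta T$ and $\mu\Sigma/b$ lie in $\mathcal I$.

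At $s=\pm1$, take the root $\mu=x\mp y$. By (15), $T$ is there a diagonal matrix times the constant singular matrix

$$C_\pm=\begin{pmatrix}\pm e^{\pm i\alpha}&1\\1&\pm e^{\mp i\alpha}\end{pmatrix}.$$

Since $C_\pm\,\mathrm{adj}\,C_\pm=0$, the product $\partial_\eta T\,\mathrm{adj}\,T$ vanishes at $s=\pm1$. The division by $b$ in (17) is therefore exact, and the right side of (17) lies in $\mathcal I$.

The left side of (17) is $O(s)$ at infinity. Its diagonal entries must then be multiples of $s-\eta$, and its off-diagonal entries multiples of $\mu$, with factors independent of $s$. The limit $s\to\infty$ fixes these factors:

$$\partial_\eta\Phi\,\Phi^{-1}=J^\parallel_\eta+\frac{\mu}{s-\eta}\,J^\perp_\eta. \tag{18}$$

Here $J^\parallel$ and $J^\perp$ are the diagonal and off-diagonal parts of $dV\,V^{-1}$:

$$J^\parallel=\frac1{\mathcal N}\begin{pmatrix}\bar Z\,dZ&0\\0&Z\,d\bar Z\end{pmatrix},\qquad J^\perp=-\frac1{\mathcal N}\begin{pmatrix}0&dZ\\ d\bar Z&0\end{pmatrix}.$$

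The same argument applies with $\bar\eta$ in place of $\eta$.

Write $\Phi=sV(1+\Phi_1/s+\cdots)$. Since $\mu/(s-\eta)=1+i\rho/s+\cdots$, the $1/s$ terms of (18) and of its $\bar\eta$ counterpart are

$$\partial_\eta\Phi_1=i\rho\,V^{-1}J^\perp_\eta V,\qquad \partial_{\bar\eta}\Phi_1=-i\rho\,V^{-1}J^\perp_{\bar\eta}V.$$

Equality of the mixed derivatives gives $\nabla\cdot(V^{-1}J^\perp V)=0$, that is,

$$\nabla\cdot J^\perp=J^\parallel\cdot J^\perp-J^\perp\cdot J^\parallel.$$

The $(1,2)$ entry of this equation is (9). Every term of $Z$ is a polynomial in $x,y,L$, so (9) extends by analyticity to all $x>1$.

## IV. LOCAL ANALYSIS

### A. Degrees and symmetries

Insert the series (6). We say that a series in $\epsilon$ has *weight $d$* if its $\epsilon^n$ coefficient is a polynomial in $x$, $(x^2-1)^{-1}$, $y$ and $L$, of degree at most $n+d$ in $y$ and at most $n/2$ in $L$. Weights add under multiplication. The derivative $\partial_x$ preserves them, and $\partial_y$ lowers them by one.

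The potential $Z$ has weight $0$. For the bound in $L$, note that $\langle W_j\rangle$ contains $j+1$ averages and is $O(\epsilon^{2j+2})$.

For the bound in $y$, assign degree $1$ to $s$ and $y$, and degree $-1$ to $\epsilon$. The entries of $W_0$ then have degrees at most $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$. Averaging does not raise a degree, and the divided difference lowers it by one. Thus (4) preserves this pattern, and $\langle(W_j)_{21}\rangle$ has degree at most $0$.

The map $\epsilon\to-\epsilon$ conjugates $W_0$. The map $(s,y)\to(-s,-y)$ conjugates $W_0$ and reverses the sign of its diagonal. It also reverses the sign of the divided difference, so (4) passes both rules to every $W_j$. Hence

$$Z(-\epsilon)=\bar Z(\epsilon),\qquad Z(x,-y)=\bar Z(x,y). \tag{19}$$

### B. The lines $x=\pm y$

The denominator in (11) could spoil the polynomial dependence on $y$. We show that it cancels. By (17) and (18), the $(1,2)$ entry of the linear system is

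$$(s-\eta)(A\,\partial_\eta B-B\,\partial_\eta A)-\tfrac12AB+b\,(\partial_\eta L)(A^2c-\Delta B^2\bar c)=-b\,\partial_\eta Z. \tag{20}$$

Put $x=\cosh\frac{u+\bar u}2$ and $y=\cosh\frac{u-\bar u}2$, so that $\eta=\cosh u$. Multiply (20) by $\sinh u$ and continue analytically to $u=0$, $\bar u>0$. There $y=x$ and $\eta=1$, and $\partial_u$ is a nonzero multiple of $D=\partial_x-\partial_y$. The term $AB$ drops out.

Now divide by $s-1$ and set $s=1$. Equation (15) gives $A(1)=\Delta(1)=0$ and $DA(1)=2e^{i\alpha}B(1)$, so

$$DZ=e^{i\alpha}B(1)^2.$$

Differentiating (16) in $s$ at the same point gives $(x^2-1)|B(1)|^2=\mathcal N$. Therefore

$$\frac{|DZ|^2}{\mathcal N^2}=\frac1{(x^2-1)^2}\qquad\text{at }y=x. \tag{21}$$

At $y=x$, the numerator of (11) equals $x[(x^2-1)^2|DZ|^2/\mathcal N^2-1]$, which vanishes by (21). By (19) it also vanishes at $y=-x$. At each order it is thus divisible, as a polynomial in $y$, by $x^2-y^2$.

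### C. Spatial infinity and convergence

Put $v=y/x$ and

$$\hat W_j=\begin{pmatrix}(W_j)_{11}/x&(W_j)_{12}\\ (W_j)_{21}/x^2&(W_j)_{22}/x\end{pmatrix}. \tag{22}$$

These matrices obey (4) with the average $x\langle\cdot\rangle$, and they give $Z/x$ through (5). The quantities $a/x$, $\Delta/x^2$ and $x\langle s^j\rangle$ are polynomials in $v$, with coefficients analytic in $x^{-2}$ near zero. The same is therefore true of $Z/x$ at each order. It follows that

$$F-1=O(x^{-1}),\qquad \psi=O(x^{-1}),\qquad w=O(1),\qquad \Gamma=O(x^{-2}). \tag{23}$$

Suppose now that $c$ has finite degree, and let $d=\deg c+4$. By (4), no $W_j$ has degree above $d$ in $s$. Norm a polynomial by the sum of the moduli of its coefficients, and a matrix by its largest row sum.

We have $\|a\|\le2x$, $\|b\|=2$ and $\|\Delta\|\le4x^2$, so $\|\hat W_0\|\le12\|c\|$. Since $|\langle s^j\rangle|\le L$, we also have $\|\hat K_j\|\le d\,xL\,\|\hat W_j\|$. Induction in (4) then gives

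$$\|\hat W_j\|\le12\|c\|\,\big(24\,d\,xL\,\|c\|\big)^j. \tag{24}$$

The function $xL$ decreases to $1$ as $x\to\infty$. Hence (5) converges uniformly on $x\ge x_0$ whenever $24\,d\,x_0L(x_0)\|c\|<1$.

Only finitely many averages $\langle s^j\rangle$ enter, so convergence persists in a complex neighborhood of each point. This includes the point $v=x^{-2}=0$. The sum is thus analytic and solves (9) exactly. For small $\epsilon$, we have $Z/x=1+O(\epsilon)$ uniformly, so $F>0$. By (19), $w$ and $\Gamma$ vanish on both halves of the axis. Together with Result 1, proved next, this establishes Result 3.

## V. EXTERIOR SOLUTIONS

### A. Transformation to Hartle–Thorne coordinates

Since $Z=x+O(\epsilon)$ has weight $0$, so do $F^{\pm1}$, $\psi$ and $\mathcal N^{-1}$. By (10), (11) and Sec. IV B, $w$ has weight $1$ and $\Gamma$ has weight $0$. Both are even in $y$ and vanish at $y=1$, so both are divisible by $1-y^2$.

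Let $d\Omega^2=dy^2/(1-y^2)+(1-y^2)d\phi^2$, and note that $(1-y^2)^2d\phi^2=(1-y^2)d\Omega^2-dy^2$. The metric (8) is then a combination of six tensors, with coefficients of the following weights.

| Tensors | Weight of coefficient |
|---|---|
| $dt^2,\ dx^2,\ d\Omega^2$ | $0$ |
| $dx\,dy,\ (1-y^2)\,dt\,d\phi$ | $-1$ |
| $dy^2$ | $-2$ |

It is also invariant under $y\to-y$ and under $(t,\epsilon)\to(-t,-\epsilon)$. We call a metric with these properties *admissible*.

First replace $x+1$ by $(M/\sigma)(x+1)$ and re-expand in $\epsilon$. This preserves admissibility. From now on $r=M(x+1)$, so $f=(x-1)/(x+1)$ and $L=-\frac12\ln f$. By (23), the orthonormal components of the metric differ from the flat ones by $O(1/x)$ at each order.

Suppose the metric has the form (7) below an even order $n$. Let its order-$n$ part contain

$$M^2(\mathcal A\,dy^2+2\mathcal B\,dx\,dy+\mathcal K\,d\Omega^2).$$

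We pull it back by the flow of $\epsilon^nX$, where $X=\xi\,\partial_x+(1-y^2)\beta\,\partial_y$. A short calculation gives

$$\mathcal L_X\,d\Omega^2=-2y\beta\,d\Omega^2+2\,dy\,d\beta.$$

The form (7) is therefore reached at order $n$ if

$$\beta_y=-\frac{\mathcal A}{2(x+1)^2},\qquad \xi_y=-f\big[\mathcal B+(x+1)^2\beta_x\big],\qquad \int_{-1}^1\!\big[\mathcal K+2(x+1)\xi-2(x+1)^2y\beta\big]dy=0. \tag{25}$$

With $\beta$ odd in $y$, these equations determine $X$. They require only integrals of polynomials in $y$.

The terms $\epsilon^n\xi$ and $\epsilon^n\beta$ have weights $0$ and $-1$. By the formula for $\mathcal L_Xd\Omega^2$, the flow then preserves admissibility. It also preserves the falloff, because $\mathcal A,\mathcal K=O(x)$ and $\mathcal B=O(1)$ imply $\beta=O(1/x)$ and $\xi=O(1)$. Odd orders need no transformation.

By induction we obtain a Hartle–Thorne exterior in which $h,m,k$ have weight $0$ and $\omega$ has weight $-1$. Every step uses only rational numbers. It remains to show that all exteriors arise in this way.

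### B. Even-parity sector

A change in the order-$n$ coefficients of (6) leaves the lower orders unchanged. At order $n$ it adds the linearization about Schwarzschild, which is a decaying homogeneous solution. We compute its highest harmonic, writing $\simeq$ for equality of the terms of highest degree in $y$. By (2), $\langle s^\ell\rangle\simeq Q_\ell\,y^\ell$.

A change of $\sigma$ shifts the mass, which is the $\ell=0$ solution. Next take $\delta c=s^{\ell-2}$ with $\ell\ge2$ even. At $\alpha=0$ we have $\Delta-a^2=-(x^2-1)b$, so

$$U\equiv\frac{\delta F}{2F}=\frac{\delta Z}{x^2-1}=-\langle b\,s^{\ell-2}\rangle\simeq-Q_\ell\,y^\ell.$$

The linearization of (11) is

$$\delta\Gamma_y=\frac{2y(x^2-1)U_x+2x(1-y^2)U_y}{x^2-y^2}.$$

With $(x^2-1)Q_\ell'=\ell(xQ_\ell-Q_{\ell-1})$, this gives $\delta\Gamma\simeq-2Q_{\ell-1}y^\ell$. Inserting $\mathcal A=2(x+1)^2\delta\Gamma/(1-y^2)$ and $\mathcal B=0$ into (25), we find

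$$\beta\simeq-\frac{2Q_{\ell-1}}{\ell-1}\,y^{\ell-1},\qquad \xi\simeq\frac{2(x^2-1)Q'_{\ell-1}}{\ell(\ell-1)}\,y^\ell.$$

Finally, $\delta h=U+\xi/(x^2-1)$ and $Q_\ell^2=\ell(\ell-1)Q_\ell-2Q_{\ell-1}'$, so

$$\delta h\simeq-\frac{Q_\ell^2(x)}{\ell(\ell-1)}\,y^\ell. \tag{26}$$

This is a nonzero multiple of the homogeneous solution of mode $\ell$. For $\ell=2$ it shows that $c_0^{(2)}=-3C$, where $C$ is the constant $C^{(2)}_{2,\mathsf{ext}}$ of Ref. [5].

### C. Odd-parity sector

A change of $\alpha$ gives $\delta\omega=2M^2\delta\alpha/r^3$, which is the $\ell=1$ solution. For $\delta c=is^{\ell-2}$ with $\ell\ge3$ odd,

$$\delta Z=-i\big\langle s^{\ell-2}[\Delta+(sx-y)^2]\big\rangle\simeq-i\big[(x^2+1)Q_\ell-4xQ_{\ell-1}+2Q_{\ell-2}\big]y^\ell.$$

By the Legendre recurrences, the last bracket equals $(x^2-1)Q_\ell^2/[\ell(\ell-1)]$. Hence

$$\delta\psi\simeq-\frac{2f\,Q_\ell^2(x)}{\ell(\ell-1)}\,y^\ell. \tag{27}$$

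The coefficient is not constant in $x$. By (10), $\delta\omega$ then has degree exactly $\ell-1$ in $y$, so its highest mode is $\ell$.

### D. Completeness

In both sectors, the order-$n$ parameters map to the homogeneous solutions with $\ell\le n$ through a triangular matrix with nonzero diagonal.

Take any Hartle–Thorne exterior, and suppose that our construction reproduces it below order $n$. At order $n$ the two solutions have the same sources, so they differ by a decaying homogeneous solution. Exactly one choice of the order-$n$ parameters removes this difference. Induction proves Result 1. The weights found in Sec. V A then give the closed form and the degree bound of Result 2, and Appendix B shows that the bound is attained.

As an illustration, put $p=\Delta\bar c-a^2c$ and $g=abc$. The general exterior through fifth order is contained in

$$Z=x\cos\alpha-iy\sin\alpha+\langle p\rangle+\Big\langle\!\!\Big\langle\frac{p(s)g(s')-g(s)p(s')}{s-s'}\Big\rangle\!\!\Big\rangle+O(c^3),$$

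where the double bracket averages over both variables. For $\alpha=0$ and real $c$, these terms agree with the expansion of the static Erez–Rosen potential $Z=\coth\langle1+bc\rangle$.

## VI. GLOBAL SOLUTION AND MULTIPOLE MOMENTS

### A. Matching

Setting the order-$n$ parameters to zero gives a particular exterior solution at order $n$. The terms linear in those parameters span the homogeneous solutions. This is the input required by the surface matching of Ref. [5], which then fixes the parameters for a given stellar model.

### B. Generating function

We use a theorem of Bäckdahl and Herberthson (Theorems 7 and 9 of Ref. [18]), with $\sigma=1$ for the moment. Suppose that the three-metric of the Killing orbits, rescaled by a conformal factor $\Lambda^2$, is

$$e^{2\Gamma}(d\tilde\rho^2+d\tilde z^2)+\tilde\rho^2d\phi^2.$$

Suppose also that $\Gamma$ and $\Lambda^{-1/2}/Z$ are analytic at the origin, which represents spatial infinity. Let $\Gamma_\infty(v)$ and $\chi(v)$ be their values at $\tilde z=v$, $\tilde\rho=-iv$, and define $\kappa(v)$ by

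$$\frac1\kappa=\frac1v-\int_0^v\frac{e^{2\Gamma_\infty(v')}-1}{v'^2}\,dv'. \tag{28}$$

With $\sigma$ restored, the Geroch–Hansen moments [19] are then given by

$$\boxed{\,\sum_{\ell\ge0}n_\ell\,\frac{M_\ell+iS_\ell}{\sigma^{\ell+1}}\,\kappa^\ell=\sqrt{\frac v\kappa}\;\chi(v)\,},\qquad n_\ell=\frac{(2\ell-1)!!}{\ell!}. \tag{29}$$

An additive constant in (28) would shift the origin, and reflection symmetry sets it to zero.

To apply the theorem to the exact solutions of Result 3, put

$$x=\frac1{\tilde r}+\frac{\tilde r}4,\qquad \tilde z=\tilde ry,\qquad \tilde\rho=\tilde r\sqrt{1-y^2},\qquad \Lambda=\frac{\tilde r}{\sqrt{x^2-1}}.$$

The bracket in (8) then takes the required form, and

$$\frac yx=\frac{\tilde z}{1+\tilde r^2/4},\qquad \frac1{x^2}=\frac{\tilde r^2}{(1+\tilde r^2/4)^2},\qquad \frac{\Lambda^{-1/2}}Z=\frac{\sqrt{1-\tilde r^2/4}}{1+\tilde r^2/4}\;\frac xZ.$$

By Sec. IV C, $x/Z$ is analytic in $(v,x^{-2})$. By (11) and (19), $\partial_v\Gamma=x\Gamma_y$ is analytic and odd in $v$. Its integral from $v=1/x$ is therefore analytic in $(v,x^{-2})$ too, and the hypotheses hold.

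The line $\tilde r^2=0$ corresponds to $x\to\infty$ at fixed $v$. Taking this limit in (11) gives

$$\chi(v)=\lim_{x\to\infty}\frac{x}{Z(x,vx)},\qquad \Gamma_\infty(v)=\int_0^v\frac{|\chi+2v'\chi'|^2-1}{1-v'^2}\;v'\,dv'. \tag{30}$$

By (22), $1/\chi$ follows from (3)–(5) with the replacements

$$\Delta\to1+v^2-2vs,\qquad a\to(s-v)\cos\alpha+i(1-sv)\sin\alpha,\qquad \langle P_\ell\rangle\to\frac{v^\ell}{2\ell+1},$$

and with first term $\cos\alpha-iv\sin\alpha$. The moments are thus obtained by polynomial algebra in $s$ and $v$ alone.

The $\epsilon^n$ coefficients of $\chi$ and $\Gamma_\infty$ have degree at most $n$ in $v$, and (28) and (29) preserve this property. Hence only moments with $\ell\le n$ occur at order $n$. For $c=0$, the formulas return the Kerr moments, with mass $\sigma/\cos\alpha$ and dimensionless spin $\sin\alpha$. Through third order they give

$$M_0=\sigma\big(1+\tfrac12\alpha^2-\tfrac23c_0\big),\qquad S_1=\sigma^2\big(\alpha+\tfrac56\alpha^3-\tfrac{10}3\alpha c_0-\tfrac45c_1\big),$$

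$$M_2=\sigma^3\big(-\alpha^2+\tfrac8{15}c_0\big),\qquad S_3=\sigma^4\big(-\alpha^3+\tfrac{16}{15}\alpha c_0+\tfrac8{105}c_1\big).$$

With $c_0^{(2)}=-3C$ and $S=M^2\alpha^{(1)}$, we recover $M_2^{(2)}=-S^2/M-\frac85M^3C$, as in Refs. [2,5].

Finally, linearize (29) about Schwarzschild in $c_{\ell-2}$. The highest power on the right is $\kappa^\ell$, with coefficient

$$\frac{i^{\ell-2}}{n_\ell}\Big[\frac1{2\ell+1}+\frac2{\ell(\ell-1)}\Big]\,\delta c_{\ell-2}.$$

For odd $\ell$, both terms come from $\chi$. For even $\ell$, the second comes from $\sqrt{v/\kappa}$. Thus $c^{(n)}_{\ell-2}$ changes no moment above $\ell$ at order $n$, and

$$\frac{\partial\,(M_\ell+iS_\ell)^{(n)}}{\partial c^{(n)}_{\ell-2}}=i^{\ell-2}M^{\ell+1}\,\frac{(\ell+1)(\ell+2)}{\ell(\ell-1)(2\ell+1)\,n_\ell^2}\neq0. \tag{31}$$

Likewise, $\sigma^{(n)}$ and $\alpha^{(n)}$ shift $M_0^{(n)}$ and $S_1^{(n)}$. The map from parameters to moments is therefore triangular and invertible at each order, which proves Result 4.

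## VII. DISCUSSION AND CONCLUSIONS

The closed forms found through seventh order in Ref. [5] are the first cases of a general law. At every order, the exterior of a slowly rotating star contains one transcendental function, $\ln f$. It enters only through the average (2), and the rest of the construction is algebraic. The same recursion gives the multipole moments, as well as exact vacuum metrics that reproduce any truncation. Extending the calculations of Ref. [6] to higher order now requires new differential equations only inside the star.

Our results concern the exterior. We have not solved the interior equations, so the values of the parameters for a given equation of state must still come from matching. Result 3 establishes convergence for any finite number of parameters, under a sufficient condition that we have not optimized. It does not address the convergence of the series (6) for a particular star.

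## APPENDIX A: COMPARISON AT THIRD ORDER

The logarithmic part of $\omega_1^{(3)}$ is a nonlinear test of the construction. It does not depend on the choice of particular solution, because the homogeneous $\ell=1$ solution contains no logarithm.

Set $M=1$ and $r=x+1$. We keep the terms linear in $\alpha$ and in $q=c_0L$. Derivatives of $L$ are rational, so $q$ may be treated as a constant. The $j=0$ term of (5) gives

$$Z=x-i\alpha y+(x^2-1)\big[U-3i\alpha q\,xy(1-y^2)\big],\qquad U=-\tfrac q2\,(3x^2y^2-x^2-y^2-1). \tag{A1}$$

Equations (11) and (25) give

$$\Gamma=2qx(1-y^2),\qquad \beta=-2qxy,\qquad \xi=-q(x^2-1)(1-y^2).$$

Equation (10) gives, before the change of coordinates,

$$\omega=\frac{2\alpha}{r^3}\Big\{1-q\big[r^3-3r^2+4r-4+y^2(3r^2-8r+4)\big]\Big\}.$$

The transformation adds $-6\alpha\xi/r^4$, so that

$$\omega=\frac{2\alpha}{r^3}\Big\{1-q\big[r^3-3r^2+r+2+y^2(3r^2-5r-2)\big]\Big\}.$$

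We now use $y^2=\frac15+\frac2{15}P_3'(y)$, $\alpha=\epsilon S$ and $q=\frac32\epsilon^2C\ln f$. The logarithmic part of $\omega_1^{(3)}$ is

$$SC\Big(-3+\frac{36}{5r}-\frac{24}{5r^3}\Big)\ln f,$$

in exact agreement with Sec. V B of Ref. [5].

## APPENDIX B: THE HIGHEST LOGARITHMS

We extract the terms $\epsilon^{2j}L^j$. By Sec. IV A, they involve only $c_0^{(2)}$, and $L$ may again be treated as a constant.

With only this parameter present, $Z$ is real and $\ln F$ is harmonic. Each order of $\ln F$ is then a finite sum of terms $Q_\ell(x)P_\ell(y)$, and so is linear in $L$. At the level of the highest logarithms, therefore, $F=fe^{2U}$. Here $U$ is given by (A1) with $q=\epsilon^2c_0^{(2)}L$.

Equation (11) shows that $\Gamma$ is a polynomial in $x$ and $y$, and that $\Gamma=2U=2q(1-y^2)$ at $x=1$. The two-surface $x=1$ thus has the metric

$$4M^2\big(e^{2U}d\theta^2+e^{-2U}\sin^2\theta\,d\phi^2\big),$$

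whose area is $16\pi M^2$.

Each transformation (25) maps this surface to itself. To see this, suppose that the earlier ones did. Then $\mathcal A,\mathcal B,\mathcal K$ are regular at $x=1$, so $\xi_y$ vanishes there. After an integration by parts, the last equation of (25) reads

$$4\int_{-1}^1\xi\,dy=-\int_{-1}^1\big[\mathcal K+\tfrac12(1-y^2)\mathcal A\big]dy\qquad\text{at }x=1.$$

The right side is proportional to the order-$n$ part of the area, which is zero. Hence $\xi=0$ at $x=1$.

The equator is also preserved, and its circumference gives $1+2k=e^{-2q}$ at $r=2M$, $\theta=\pi/2$. The coefficient of $(\ln f)^j$ in $k^{(2j)}$ therefore takes the value

$$\frac{(-3C)^j}{2\,j!} \tag{B1}$$

at that point, for every $j\ge1$. It is nonzero whenever $C\ne0$, which completes the proof of Result 2.
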